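\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SL{\mathrm{SL}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}

\begin{document}

\title{Wide Boxes and Positive Scalar Curvature on Arithmetic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang proves, using the $K$-theory of a generalized Roe algebra, that no
metric in the natural coarse class of an arithmetic manifold has uniformly
positive scalar curvature. We give a short proof that needs no operator
algebras. In suitable Iwasawa coordinates, any metric in this class has
coordinate boxes whose opposite faces are arbitrarily far apart, and the
classical theorem of Gromov and Lawson then applies on the symmetric space.
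The argument allows torsion and reducible lattices and makes no spin
assumption.
\end{abstract}

\maketitle

\bigskip\noindent
I. Introduction

\bigskip
Gromov and Lawson \cite{GL1}, \cite{GL2} show that uniformly positive scalar
curvature is impossible on a complete spin manifold that can be wrapped around
the unit sphere by arbitrarily contracting maps. This rules out positive scalar
curvature on every compact locally symmetric space $M=\Gamma\backslash G/K$ of
noncompact type. Finite volume is not enough for the same conclusion: Block and
Weinberger \cite{BW} construct complete metrics of uniformly positive scalar
curvature when $\Gamma$ is arithmetic of $\Q$-rank at least $3$. Chang \cite{C}
proves that such a metric $g$ is never in the coarse class of the locally
symmetric metric $g_0$.

The difficulty in Chang's theorem is that the hypothesis concerns distances in
$M$. A loop of small diameter may be very long, so the lifts of $g$ and $g_0$
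to $X=G/K$ need not be coarsely equivalent. Chang introduces a generalized Roe
algebra adapted to this situation, together with a Mayer--Vietoris sequence for
its $K$-theory. Reduction theory supplies a hypersurface deep in a Weyl chamber,
and a succession of boundary maps carries the Dirac index to a compact fiber,
where Rosenberg's obstruction detects it. General index theorems for this kind
of descent have since been proved \cite{SZ}, \cite{EW}; they too rest on higher
index theory. We are not aware of another proof of the theorem.

In this article we show that the theorem of Gromov and Lawson applies directly
to $(X,g)$. We choose coordinates $t_1,\ldots,t_n$ on $X$, the first
$r=\mathrm{rank}_\Q\,\Gamma$ of which run along a rational Weyl chamber, and we
build a box one side at a time. The coarse hypothesis lets us make the first
$r$ sides long for $g$. Once they are fixed, the box lies over a compact part
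of $M$ however the other sides are chosen, so on it $g$ dominates a fixed
multiple of $g_0$. The remaining sides can then be made long in turn, because
the norm of $dt_i$ depends only on the earlier coordinates. Apart from the
theorem of Gromov and Lawson and textbook structure theory, the only input is
the compactness criterion for arithmetic quotients. The metric information
that we need about $M$ comes from one inequality for integer matrices.

The idea of working in a chamber over which the fibers are compact is Chang's.
Lemma 2 is a qualitative form of Gromov's cube inequality
\cite[\S3.8]{G}, \cite{WXY}, and stretching one coordinate after another is in
the spirit of the enlargeability of solvmanifolds \cite{GL1}. Lemma 3 is a weak
form of Siegel's conjecture, proved in \cite{D}, \cite{J}, \cite{L}. Its proof
and the estimate (2) below use familiar devices from the theory of Siegel sets
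\cite{B}. We prove all of these statements in the form required. The main
result is Theorem 3; Theorems 1 and 2 illustrate the method and are not used
in its proof.

\bigskip\bigskip\noindent
II. Controlled Metrics and Wide Boxes

\bigskip
Let $(X,g_0)$ be a complete Riemannian manifold diffeomorphic to $\R^n$, where
$n\ge2$. Let $\Gamma$ be a discrete group acting properly by isometries, and
put $M=\Gamma\backslash X$. A {\it metric on $M$} means a smooth
$\Gamma$-invariant Riemannian metric $g$ on $X$; for a free action this is the
usual notion. We write $d_0$ and $d_g$ for the two distances on $X$, and
$$\bar d(x,y)=\min_{\gamma\in\Gamma}d_0(x,\gamma y)$$
for the natural distance between the images of $x$ and $y$ in $M$. A subset of
$X$ is {\it bounded modulo $\Gamma$} if its $\bar d$-diameter is finite.

\medskip\noindent
{\bf Definition:} A metric $g$ on $M$ is {\it controlled} if for every $R$
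there is a $D$ such that $d_g(x,y)\le R$ implies $\bar d(x,y)\le D$.

\medskip
We say that $g$ is in the {\it coarse class} of $g_0$ if the identity map
$(M,g)\to(M,g_0)$ is a coarse equivalence. The definition in \cite{C} does not
name the map, but this is the meaning used in the proofs there, where the
operator algebra and the hypersurface are built from $g_0$ and applied to $g$.
Every metric in the coarse class of $g_0$ is controlled, because the projection
$X\to M$ does not increase $g$-distances. We shall use only this half of the
hypothesis.

\medskip\noindent
{\bf Lemma 1:} Let $g$ be a controlled metric.
\begin{enumerate}
\item[(i)] On any set that is bounded modulo $\Gamma$ we have $g\ge c^2g_0$ for
some $c>0$.
\item[(ii)] The metric $g$ is complete.
\item[(iii)] It remains controlled if $\Gamma$ is replaced by a subgroup
$\Gamma'$ of finite index.
\end{enumerate}

\smallskip\noindent
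{\it Proof:} (i) The set lies in the $\Gamma$-orbit of a compact ball, and both
metrics are invariant.

(ii) A $g$-ball is bounded modulo $\Gamma$. By (i) it is $d_0$-bounded, hence
relatively compact.

(iii) Let $k$ be the index. If $d_g(x,y)\le R$, join $x$ to $y$ by a path of
$g$-length less than $R+1$. The path stays within $d_0$-distance $D$ of
$\Gamma x$, where $D$ depends only on $R$. Its image in $\Gamma'\backslash X$
is therefore a connected set covered by $k$ balls of radius $D$, and so has
diameter at most $2kD$. \hfill $\square$

\medskip
The following is our only analytic tool. See \cite[\S6]{GL2}, or the
introduction of \cite{CS} for a formulation close to this one.

\medskip\noindent
{\bf Theorem (Gromov--Lawson):} Suppose that a complete spin $n$-manifold
admits, for every $\varepsilon>0$, a smooth $\varepsilon$-Lipschitz map to the
unit sphere ${\mathbb S}^n$ that is constant outside a compact set and has
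nonzero degree. Then its scalar curvature is not uniformly positive.

\medskip
Given a metric $g$ on $\R^n$, define the {\it width} of a box
$Q=\prod_i[0,L_i]$ to be the infimum of the $g$-lengths of paths in $Q$ that
join two opposite faces.

\medskip\noindent
{\bf Lemma 2:} A complete metric on $\R^n$ with boxes of arbitrarily large
width does not have uniformly positive scalar curvature.

\smallskip\noindent
{\it Proof:} Fix a smooth map $\sigma:\R^n\to{\mathbb S}^n$ of degree one that
is constant outside $[\frac13,\frac23]^n$, and let $\lambda$ be its Euclidean
Lipschitz constant. Let $Q$ have width at least $R$, and let $u_i$ be $1/R$
times the $g$-distance, measured within $Q$, from the face $t_i=0$. Then
$u_i=0$ on that face and $u_i\ge1$ on the opposite one. Smoothing
\cite[Proposition 2.1]{GW} gives functions $v_i$ on the interior of $Q$ with
$|v_i-u_i|<\frac14$ and $|dv_i|_g\le2/R$. Thus $v_i<\frac13$ near the first
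face and $v_i>\frac23$ near the second.

It follows that $\sigma\circ(v_1,\ldots,v_n)$ is constant near $\partial Q$ and
extends by that constant to $\R^n$. The extension is
$(2\lambda\sqrt n/R)$-Lipschitz. It has degree one, since the inequalities near
the faces persist along the linear homotopy from $v_i$ to $t_i/L_i$. As $\R^n$
is spin, the theorem of Gromov and Lawson applies. \hfill $\square$

\medskip\noindent
{\bf Definition:} Let $(t_1,\ldots,t_n):X\to\R^n$ be a diffeomorphism and let
$0\le r\le n$. Put $\rho=(t_1,\ldots,t_r)$ and $X^+=\{t_1,\ldots,t_r\ge0\}$. We
call these coordinates a {\it cusp chart} if the following hold.
\begin{enumerate}
\item[(a)] Any subset of $X^+$ on which $\rho$ is bounded is bounded modulo
$\Gamma$.
\item[(b)] For every $D$ there is an $L$ such that $|\rho(x)-\rho(y)|<L$
whenever $x,y\in X^+$ and $\bar d(x,y)\le D$.
\item[(c)] For $i>r$, the norm $|dt_i|_{g_0}$ depends only on
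$t_1,\ldots,t_{i-1}$.
\end{enumerate}

\medskip\noindent
{\bf Proposition 1:} If $X$ has a cusp chart, then no controlled metric on $M$
has uniformly positive scalar curvature.

\smallskip\noindent
{\it Proof:} Let $g$ be controlled and let $R>0$. By (b) there is an $L>0$ such
that $|\rho(x)-\rho(y)|<L$ whenever $x,y\in X^+$ and $d_g(x,y)\le R$. Set
$L_1=\cdots=L_r=L$. By (a) and Lemma 1(i), we have $g\ge c^2g_0$ on the whole
slab $\rho^{-1}([0,L]^r)$ for some $c>0$.

Now let $i>r$ and suppose that $L_1,\ldots,L_{i-1}$ have been chosen. By (c),
the function $|dt_i|_{g_0}$ has a finite maximum $C_i$ on the set where
$0\le t_j\le L_j$ for all $j<i$. Put $L_i=C_iR/c$.

Consider a path in $Q=\prod_i[0,L_i]$ joining the faces $t_i=0$ and $t_i=L_i$.
If $i\le r$, its $g$-length exceeds $R$ by the choice of $L$. If $i>r$, its
$g_0$-length is at least $L_i/C_i$, so its $g$-length is at least
$cL_i/C_i=R$. Hence $Q$ has width at least $R$. Since $g$ is complete, Lemma 2
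finishes the proof. \hfill $\square$

\medskip\noindent
{\bf Theorem 1:} A finite product of complete hyperbolic manifolds of finite
volume has no controlled metric of uniformly positive scalar curvature.

\smallskip\noindent
{\it Proof:} Use the upper half-space model $(|dw|^2+dz^2)/z^2$ for each
factor. In each noncompact factor arrange that $\{z\ge1\}$ covers an embedded
cusp. List first the functions $\log z$ of the $r$ noncompact factors, then
those of the compact factors, and then all the horizontal coordinates $w_j$.
Condition (a) holds because the cusps have compact cross-sections. Condition
(b) holds because on a cusp $\log z$ is the distance, in the quotient, to the
boundary of the cusp. Condition (c) holds because $|d\log z|=1$ and
$|dw_j|=z$. Apply Proposition 1. \hfill $\square$

\bigskip\bigskip\noindent
III. Quotients by Integer Matrices: A First Case

\bigskip
In this section $G$ is a closed, connected, noncompact semisimple subgroup of
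$\SL_m(\R)$ with Lie algebra $\fg$, and $\Gamma$ is a subgroup of
$G\cap\SL_m(\Z)$. The symmetric space $X=G/K$ has base point $o$ and a
$G$-invariant metric $g_0$. The case to keep in mind is $G=\SL_m(\R)$.

Write $\|h\|$ for the largest absolute value of an entry of a matrix $h$.
Since $K$ is compact and $G$ is closed in the space of matrices, $d_0(o,ho)$ is
bounded on a subset of $G$ if and only if $\|h\|$ is. Call a matrix
$\mathrm{diag}(a_1,\ldots,a_m)$ {\it ordered} if $a_1\ge\cdots\ge a_m$.

\medskip\noindent
{\bf Lemma 3:} For every $D$ there is an $L$ with the following property. If
$a,b\in G$ are ordered diagonal matrices with positive entries and
$\bar d(ao,bo)\le D$, then $\|\log a-\log b\|\le L$.

\smallskip\noindent
{\it Proof:} Choose $\gamma\in\Gamma$ with $d_0(ao,\gamma bo)\le D$. Then
$\|a^{-1}\gamma b\|\le e^L$, where $L$ depends only on $D$. Fix $k$. The first
$k$ columns of $\gamma$ are independent, so they cannot all be supported in the
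first $k-1$ rows. Hence $\gamma_{ij}\ne0$ for some $j\le k\le i$. Since
$\gamma_{ij}$ is an integer,
$$\frac{b_k}{a_k}\ \le\ \frac{b_j}{a_i}\ \le\ |\gamma_{ij}|\,\frac{b_j}{a_i}
\ \le\ \|a^{-1}\gamma b\|\ \le\ e^L.$$
Now interchange $a$ and $b$. \hfill $\square$

\medskip\noindent
{\bf Proposition 2:} Suppose that $\{1,\ldots,m\}$ is divided into consecutive
blocks, and that we are given
\begin{enumerate}
\item[(i)] a subspace $\fa\subseteq\fg$ of diagonal matrices, scalar on each
block, with a basis $Y_1,\ldots,Y_r$ of ordered matrices;
\item[(ii)] a closed subgroup $H\subseteq G$ of block upper triangular matrices
in which $\Gamma\cap H$ is cocompact;
\item[(iii)] a connected solvable Lie subgroup $S\subseteq G$ acting simply
transitively on $X$, whose Lie algebra is $\fa\oplus\fu$ for an ideal $\fu$
contained in the Lie algebra of $H$.
\end{enumerate}
Then $X$ has a cusp chart.

\smallskip\noindent
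{\it Proof:} Refining the derived series of $\fu$, choose a basis
$Y_{r+1},\ldots,Y_n$ of $\fu$ so that each
$\fs_i=\mathrm{span}(Y_i,\ldots,Y_n)$ is a subalgebra having $\fs_{i+1}$ as an
ideal. For $i\le r$ this is automatic, since $\fa$ is abelian. The group $S$ is
diffeomorphic to $X$ and hence simply connected. Therefore the connected
subgroups $S_i$ with Lie algebras $\fs_i$ satisfy
$S_i=S_{i+1}\rtimes\exp(\R Y_i)$, and
\begin{equation}
(t_1,\ldots,t_n)\longmapsto e^{t_nY_n}\cdots e^{t_1Y_1}\,o
\end{equation}
is a diffeomorphism $\R^n\to X$. These are the canonical coordinates of the
second kind \cite[\S3.18]{V}.

An element of $S_i$ leaves $t_1,\ldots,t_{i-1}$ unchanged and adds a constant
to $t_i$, namely its own image in $S_i/S_{i+1}\cong\R$. So it preserves $dt_i$.
As $S_i$ acts by isometries, and transitively on each level set of
$(t_1,\ldots,t_{i-1})$, condition (c) follows.

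By (1), a point $x\in X^+$ has the form $hao$, where $h\in S_{r+1}\subseteq H$
and the matrix $a=\exp(t_1Y_1+\cdots+t_rY_r)$ is ordered. We claim that
\begin{equation}
\bar d(x,ao)\le C
\end{equation}
with $C$ independent of $x$. Write $h=\gamma\omega$, with
$\gamma\in\Gamma\cap H$ and $\omega$ in a fixed compact subset of $H$. Then
$$\bar d(x,ao)\le d_0(\omega ao,ao)=d_0(a^{-1}\omega a\,o,o).$$
The entries of $a^{-1}\omega a$ are $\omega_{ij}a_j/a_i$. If $\omega_{ij}\ne0$,
then either $i<j$ or $i$ and $j$ lie in the same block, so $a_j\le a_i$. Thus
$\|a^{-1}\omega a\|\le\|\omega\|$, which proves (2).

Condition (a) is immediate from (2). For (b), let $x=hao$ and $y=h'bo$ be two
points of $X^+$ written in this way, with $\bar d(x,y)\le D$. Then
$\bar d(ao,bo)\le D+2C$, so Lemma 3 bounds $\log a-\log b$ in terms of $D$. The
coordinates of this matrix in the basis $Y_1,\ldots,Y_r$ are
$\rho(x)-\rho(y)$. \hfill $\square$

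\medskip\noindent
{\bf Theorem 2:} The space $\SL_m(\Z)\backslash\SL_m(\R)/\mathrm{SO}_m(\R)$,
$m\ge2$, has no controlled metric of uniformly positive scalar curvature.

\smallskip\noindent
{\it Proof:} Take blocks of size one and let $\fa$ consist of all traceless
diagonal matrices. Let $H$ be the upper triangular unipotent group, and let $S$
be the group of upper triangular matrices in $\SL_m(\R)$ with positive
diagonal. Apply Propositions 2 and 1. \hfill $\square$

\bigskip\bigskip\noindent
IV. Arbitrary Arithmetic Quotients

\bigskip
Let ${\bf G}\subseteq\SL_m$ be a connected semisimple algebraic group over
$\Q$. Let $G$ be the identity component of ${\bf G}(\R)$, assumed noncompact,
and give $X=G/K$ an invariant metric $g_0$. A group $\Gamma$ of isometries of
$X$ is {\it arithmetic} if it is commensurable with the image of
$G\cap\SL_m(\Z)$. This notion is unchanged by a rational change of basis. We
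allow $G$ to have compact factors, so every arithmetic locally symmetric space
of noncompact type arises in this way.

Let ${\bf T}$ be a maximal $\Q$-split torus of ${\bf G}$, and let $\fa$ be the
Lie algebra of ${\bf T}(\R)$. We recall two classical facts.

\medskip\noindent
{\bf Minimal parabolics} (\cite{BT}, \cite[\S11]{B}){\bf :} Suppose that no
root of ${\bf T}$ vanishes on $Y\in\fa$, and let $\fp\subseteq\fg$ be the sum
of the eigenspaces of $\mathrm{ad}\,Y$ with nonnegative eigenvalue. Then $\fp$
is the real Lie algebra of a minimal parabolic $\Q$-subgroup ${\bf P}$.
Moreover $\fp=\fa\oplus\fh$, where $\fh$ is the real Lie algebra of a connected
normal $\Q$-subgroup ${\bf H}\subseteq{\bf P}$ that contains no nontrivial
$\Q$-split torus.

\medskip\noindent
{\bf Compactness criterion} (\cite{BHC}, \cite{MT}){\bf :} If a connected
$\Q$-group ${\bf H}\subseteq\SL_m$ contains no nontrivial $\Q$-split torus,
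then ${\bf H}(\Z)$ is cocompact in ${\bf H}(\R)$.

\medskip\noindent
{\bf Theorem 3:} Let $\Gamma$ be arithmetic. Then no controlled metric on
$M=\Gamma\backslash G/K$ has uniformly positive scalar curvature. In
particular, no metric in the coarse class of $g_0$ does.

\smallskip\noindent
{\it Proof:} Make ${\bf T}$ diagonal by a rational change of basis. By Lemma
1(iii) we may assume that $\Gamma$ is a subgroup of finite index in
$G\cap\SL_m(\Z)$. By Proposition 1 it suffices to supply the three items of
Proposition 2.

(i) Choose $Y\in\fa$ generic, so that two of its diagonal entries agree only if
those two entries agree throughout $\fa$. Permute the basis to make $Y$
ordered, and let the blocks be its runs of equal entries. Every element of
$\fa$ is scalar on each block. Every element of $\fa$ close to $Y$ is ordered,
so $\fa$ has a basis of ordered matrices.

(ii) Each root of ${\bf T}$ is a difference of two diagonal entries, so none
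vanishes on $Y$. Take $\fp=\fa\oplus\fh$ and ${\bf H}$ as above, and let $H$ be
the identity component of ${\bf H}(\R)$. Since $Y$ is ordered, $\fp$ consists
of block upper triangular matrices, and hence so does $H$. The group
$\Gamma\cap H$ has finite index in ${\bf H}(\Z)$, so it is cocompact in $H$ by
the compactness criterion.

(iii) Enlarge $\fa$ to the Lie algebra $\fa_0$ of a maximal $\R$-split torus.
Choose a system of positive roots for $\fa_0$ all of which are nonnegative on
$Y$, and let $\fn_0$ be the sum of their root spaces. By the Iwasawa
decomposition, the connected solvable group $S$ with Lie algebra
$\fs=\fa_0\oplus\fn_0$ acts simply transitively on $X$. Since
$\fa\subseteq\fs\subseteq\fp=\fa\oplus\fh$, we have $\fs=\fa\oplus\fu$ with
$\fu=\fs\cap\fh$. This is an ideal of $\fs$ because $\fh$ is an ideal of $\fp$.
\hfill $\square$

\medskip\noindent
{\bf Remark:} If $M$ is noncompact, then $r\ge1$ by (a), and the first $r$
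intervals in the proof of Proposition 1 may be replaced by $[T,T+L]$ for any
$T\ge0$. By (b), the resulting boxes avoid any given compact subset of $M$ once
$T$ is large. The cube inequality \cite[Theorem 1.1]{WXY} says that a box on
which the scalar curvature is at least $\kappa>0$ has width at most
$2\pi\sqrt{(n-1)/\kappa}$. Using it in place of Lemma 2, we see that a
controlled metric cannot have uniformly positive scalar curvature even outside
a compact set.

\end{document}
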